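\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Small values of polynomials of small height]{Small value estimates for $\Ga\times\Gm$ with polynomials of small height}
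\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy's small value estimate for $\Ga\times\Gm$ concerns integer polynomials of degree $D$ and norm $\exp(D^\beta)$ whose first $3\lfloor D^\tau\rfloor$ invariant derivatives at a point are at most $\exp(-D^\nu)$. It assumes $\beta>\tau$. We determine the critical value of $\nu$ for all $\beta\ge1$ and all $\tau>0$. For $1\le\tau<\min\{2,1+\beta/2\}$, it is the exponent $2+\beta-\tau$ of the box principle, which we reach up to a factor $(\log D)^3$, and up to a constant when $\beta>\tau$. For all larger $\tau$ it drops to $0$: such polynomials do not exist at any point. The latter statement holds for every $\beta>0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cG=\bC\times\bC^*$ be the group of complex points of $\Ga\times\Gm$, with its invariant derivation
\[
 \cD=\frac{\partial}{\partial x}+y\frac{\partial}{\partial y}.
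\]
Write $\|P\|$ for the maximum modulus of the coefficients of a polynomial $P$. We study the points $\gamma=(\xi,\eta)\in\cG$ such that, for every large integer $D$, some non-zero $P_D\in\bZ[x,y]$ satisfies
\begin{equation}\label{hyp}
 \deg P_D\le D,\quad \|P_D\|\le \exp(D^\beta),\quad
 \max_{0\le i<3\lfloor D^\tau\rfloor}|\cD^iP_D(\gamma)|\le \exp(-U_D).
\end{equation}
Roy \cite[Theorem 1.1]{Roy} proved that $\gamma$ is algebraic if $U_D=D^\nu$ with
\[
 1\le\tau<2,\qquad \beta>\tau,\qquad
 \nu>2+\beta-\tau+\frac{(\tau-1)(2-\tau)}{\beta+1-\tau}.
\]
The condition $\beta>\tau$ ensures that all the derivatives in \eqref{hyp} have about the same height as $P_D$. Our main purpose is to describe what happens without it. In doing so, we also remove the last term in the bound for $\nu$. The answer depends on the position of $\tau$ relative to
\[
 \tau_0=\min\{2,\,1+\beta/2\}.
\]

\begin{theorem}\label{thm:main}
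There is an absolute constant $C>0$ with the following property. Let $\gamma\in\cG$, $\beta\ge1$ and $1\le\tau<\tau_0$. Put $\kappa=0$ if $\beta>\tau$, and $\kappa=3$ otherwise. Suppose that, for each large $D$, the conditions \eqref{hyp} have a non-zero solution $P_D\in\bZ[x,y]$ with
\[
 U_D=C\,D^{2+\beta-\tau}(\log D)^\kappa.
\]
Then $\xi$ and $\eta$ are algebraic over $\bQ$, and $\cD^iP_D(\gamma)=0$ for $0\le i<3\lfloor D^\tau\rfloor$ once $D$ is large enough.
\end{theorem}

\begin{theorem}\label{thm:none}
Let $\gamma=(\xi,\eta)\in\cG$, $\beta>0$ and $c>2$. If $D$ is large enough, every non-zero $P\in\bZ[x,y]$ with $\deg P\le D$ and $\|P\|\le\exp(D^\beta)$ satisfies
\[
 \max_{0\le i<cD^{\tau_0}}|\cD^iP(\gamma)|\ge\min\{1,|\eta|/2\}.
\]
\end{theorem}

Let $\nu_0(\beta,\tau)$ be the infimum of the numbers $\nu>0$ for which the solvability of \eqref{hyp} with $U_D=D^\nu$, for all large $D$, forces $\gamma$ to be algebraic.

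\begin{corollary}\label{cor}
For $\beta,\tau>0$, we have
\[
 \nu_0(\beta,\tau)=\begin{cases}
 \infty&\text{if $\tau<1$,}\\
 2+\beta-\tau&\text{if $1\le\tau<\tau_0$ and $\beta\ge1$,}\\
 0&\text{if $\tau\ge\tau_0$.}
 \end{cases}
\]
\end{corollary}

Indeed, for $\tau<1$, the polynomials $P_D=x^D$ satisfy \eqref{hyp} at every point $(0,\eta)$. For $\tau\ge\tau_0$, Theorem \ref{thm:none} with $c=5/2$ shows that \eqref{hyp} has no solution. For $1\le\tau<\tau_0$, put $U=D^{2+\beta-\tau}/15$. There are more than $\exp(D^{2+\beta}/2)$ polynomials of degree $\le D$ with integer coefficients in $[0,\exp(D^\beta)]$. Their derivatives of order $<3\lfloor D^\tau\rfloor$ at $\gamma$ are bounded by $e^{o(U)}$, because $2+\beta-\tau>\max\{\beta,\tau\}$. Since $6/15<1/2$, the box principle solves \eqref{hyp} with $U_D=U$ at every point $\gamma$. Thus Theorem \ref{thm:main} is optimal up to the factor $C(\log D)^\kappa$, and the corollary follows.

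The closest earlier result after \cite{Roy} is that of Nguyen and Roy \cite{NR}, where derivatives are replaced by $4\lfloor D^\sigma\rfloor$ rational translations. They reach the exponent of the box principle for $3/2\le\sigma<2$ and $\beta>\sigma+1$, by an argument which, as they point out, does not seem to extend to derivatives. For $\beta\ge2$, Theorem \ref{thm:none} is close to the estimates of Mahler and Tijdeman recalled in \cite[\S1]{Roy}. For $\beta<2$, it bounds an order of vanishing by about $2D\sqrt{\log\|P\|}$, and so is a two-variable counterpart of the estimates of Schur and of Bombieri and Vaaler \cite{BV} for multiple roots of integer polynomials. Thue--Siegel's lemma shows that $\tau_0$ cannot be lowered, see \cite[\S1]{Roy}.

We prove Theorem \ref{thm:none} in Section \ref{sec:none}. The proof of Theorem \ref{thm:main} ends, like that of \cite{Roy}, with a descent in the style of Philippon \cite{Ph}, but the algebraic points to which it applies are found differently. Section \ref{sec:mult} gives a multiplicity estimate which involves the height of $P_D$, and which improves on B\'ezout's theorem when $\beta<\tau$. In Section \ref{sec:arith}, we bound the curvature of the linear system $(\cD^iP_D)_i$ on the curve $P_D=0$, where that system is small. In Section \ref{sec:constr}, we deduce that the system has base points near a prescribed small disc on the integral curve of $\cD$ through $\gamma$. In Section \ref{sec:proof}, we choose $D$ so that all the preceding polynomials are small on that disc. The descent then loses nothing in the exponent.

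Corollary \ref{cor} leaves out the triangle $0<\beta<1$, $1\le\tau<1+\beta/2$. There, the box principle and the case $\beta=1$ of Theorem \ref{thm:main} give only $2+\beta-\tau\le\nu_0\le3-\tau$. We expect the lower bound to be the true value, but we have not proved it. We also do not decide the case $U_D=D^{2+\beta-\tau}$ with no extra factor.

\section{Preliminaries}

Unless stated otherwise, the constants implied by $\ll$ and $O$ are absolute. We normalize $dd^c$ so that $dd^c\log|z|$ is the Dirac mass at $0$. The length $\cL(P)$ is the sum of the moduli of the coefficients of $P$. If $\deg P\le D$, then $\cL(\cD P)\le D\cL(P)$.

For $\alpha=(\alpha_1,\alpha_2)\in\bC^2$, put $\alpha[z]=(\alpha_1+z,\alpha_2e^z)$. The derivatives of $P(\alpha[z])$ at $z=0$ are the numbers $\cD^iP(\alpha)$. This function is not identically zero if $P\ne0$ and $\alpha\in\cG$. For algebraic $\alpha$, we denote by $h(\alpha)$ the absolute logarithmic Weil height of $(1:\alpha_1:\alpha_2)$. If $G\in\bZ[x,y]$ has degree $\le D$ and does not vanish on a Galois orbit $Z$, the product formula gives
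\begin{equation}\label{liouville}
 \sum_{\alpha\in Z}\log\frac{|G(\alpha)|}{\max\{1,|\alpha_1|,|\alpha_2|\}^D}\ge-D\sum_{\alpha\in Z}h(\alpha).
\end{equation}

Let $D\ge2$ and $Y\ge D\log D$. We say that $P$ is of \emph{type} $(D,Y)$ if $P\in\bZ[x,y]$ is not divisible by $y$, has degree $\le D$, and satisfies $\log\cL(P)\le Y$. The next lemma comes from \cite[Lemma 5.4 and Prop.~6.4]{Roy}.

\begin{lemma}\label{lem:bezout}
Let $P$ be of type $(D,Y)$. There is a polynomial $Q=\sum_{i=0}^Dc_i\cD^iP$, with $c_i\in\bZ$, which is prime to $P$ in $\bQ[x,y]$ and has $\log\cL(Q)\ll Y$. The intersection multiplicities $i_\alpha$ of $P$ and $Q$ satisfy
\[
 \sum_{\alpha\in\cG} i_\alpha\le D^2
 \quad\text{and}\quad
 \sum_{\alpha\in\cG} i_\alpha\,(Dh(\alpha)+Y)\ll D^2Y.
\]
\end{lemma}

\begin{proof}
A non-constant irreducible factor $F$ of $P$ does not divide $\cD F$, since the curve $F=0$ contains no curve $z\mapsto\alpha[z]$ with $\alpha\in\cG$. So, if $e\le D$ is its multiplicity, $F$ divides $\cD^iP$ for $i<e$ but not for $i=e$. The vector $(c_i)$ must therefore avoid at most $D$ hyperplanes, and can be taken in $\{0,\dots,D\}^{D+1}$. We conclude by B\'ezout's theorem and its arithmetic version \cite[\S5.4]{BGS}, which reads $\sum i_\alpha h(\alpha)\le D\log(\cL(P)\cL(Q))+O(D^2)$.
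\end{proof}

\begin{lemma}\label{lem:wronski}
Let $P\in\bC[x,y]$ be non-zero, of degree $\le D$, with $D\ge2$.
\begin{enumerate}
\item[(i)] Each $\cD^jP$ is a linear combination of $P,\cD P,\dots,\cD^DP$ whose coefficients are rational functions of $x$, regular at $x=\infty$.
\item[(ii)] There is a set $\cW\subset\bC$ of at most $2D^3$ points such that, if $0<\delta\le(8D^2)^{-1}$ and $\operatorname{dist}(\alpha_1,\cW)\ge16D^2\delta$, then
\[
 \sup_{|z|\le\delta}|P(\alpha[z])|\le2^{D+3}\max_{0\le i\le D}\delta^i|\cD^iP(\alpha)|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=\sum A_k(x)y^k$. List the $N\le D+1$ non-zero functions $A_k(x)e^{kx}$, and let $W_j$ be the Wronskian of the first $j$ of them, with $W_0=1$. By Frobenius' factorization, they are all annihilated by $(\partial-r_N)\cdots(\partial-r_1)$, where $r_j=W_j'/W_j-W_{j-1}'/W_{j-1}$. Each $W_j$ is an exponential times a non-zero polynomial of degree $\le D^2$. Let $\cW$ be the set of all their zeros. Then $r_j$ is the sum of an integer in $[0,D]$ and of at most $2D^2$ terms $\pm1/(x-w)$ with $w\in\cW$. The same operator, with $\cD$ in place of $\partial$, annihilates $P$. This gives (i).

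For (ii), put $\tilde r_j(\zeta)=\delta r_j(\alpha_1+\delta\zeta)$, so that $|\tilde r_j|\le3/8$ for $|\zeta|\le8D^2$. Define $f_0(\zeta)=P(\alpha[\delta\zeta])$ and $f_j=f_{j-1}'-\tilde r_jf_{j-1}$. Then $f_N=0$. By Leibniz' rule and Cauchy's inequalities for $\tilde r_j$, the quantity $\max_{i\le D-j}|f_j^{(i)}(0)|$ at most doubles when $j$ increases by one. Finally, Gronwall's lemma for the system $f_{j-1}'=\tilde r_jf_{j-1}+f_j$ gives $|f_0(\zeta)|\le8\max_{j<N}|f_j(0)|$ for $|\zeta|\le1$.
\end{proof}

\section{A lower bound for the derivatives}\label{sec:none}

Let $\mu(G)$ denote the logarithmic Mahler measure of $G$. It is additive and is at most $\log\cL(G)$. If $G\in\bZ[x,y]$ is non-zero of degree $n$ in $y$, Jensen's formula gives
\begin{equation}\label{growth}
 n\rho\le\mu\big(G(x,e^\rho y)\big)\le\mu(G)+n\rho\qquad(\rho\ge0).
\end{equation}
We also use Tijdeman's bound \cite{Ti}: a non-zero exponential polynomial $\sum p_j(t)e^{\omega_jt}$ with $\sum(\deg p_j+1)=N$ has at most $3(N-1)+4r\max|\omega_j|$ zeros in a disc of radius $r$. The next lemma adapts Ahlfors' proof of the second main theorem of value distribution theory.

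\begin{lemma}\label{lem:ahlfors}
Let $P\in\bZ[x,y]$ be non-zero, of degree $\le D$ and of degree $n$ in $y$, with $D\ge2$. Let $1\le\theta<2$, $0\le\rho\le D^3$ and $1\le R\le D^3$. Let $w_1,\dots,w_R\in\bC$ have modulus $\le D^3$ and mutual distances $\ge2$. Denote by $\langle\,\cdot\,\rangle$ the mean over the rectangle $B$ defined by $\rho\le\re t\le\rho+1$, $0\le\im t\le2\pi$. Then
\begin{multline*}
 \Big\langle\sum_{l=1}^R\big(n\re t-\log|P(t+w_l,e^t)|\big)\Big\rangle\\
 \le\frac4\theta D\mu(P)+O_\theta\big(\mu(P)+n\rho+RD\log D\big).
\end{multline*}
\end{lemma}

\begin{proof}
By additivity, it suffices to treat an irreducible $P$, of degree $k$ in $x$, with the error term $O_\theta(\mu(P)+n(\rho+1)+Rk\log D)$. For $k=0$, the left side is $\le0$ by \eqref{growth}. So let $k\ge1$, write $P(x,e^t)=a(e^t)\prod_j(x-x_j(t))$, and put $\varphi_j(t)=x_j(t)-t$.

We have $\varphi_j'=-(\cD P/P_x)(x_j,e^t)$. Hence $\prod_j\varphi_j'=\pm(N_1/N_2)(e^t)$, where $N_1\in\bZ[y]$ is the resultant of $P$ and $\cD P$ in $x$, in degrees $(k,k)$, and $N_2=a^2\operatorname{Disc}_xP$. Both are non-zero. As $y=e^t\to\infty$, Puiseux expansions show that each $\varphi_j'$ tends to $-1$ or to $\infty$. Thus $\deg N_1\ge\deg N_2$. Mahler's inequality \cite{Mah} bounds the discriminant of a polynomial $f$ of degree $k$ by $k^ke^{(2k-2)\mu(f)}$. With \eqref{growth}, this yields
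\begin{equation}\label{phi}
 \Big\langle\sum_j\log|\varphi_j'|\Big\rangle\ge-\mu(N_2)\ge-2k\mu(P)-k\log k.
\end{equation}

Put $\sigma(w)=(1+|w|)^{-3}\prod_l\max\{1,|w-w_l|^{-\theta}\}$. Its integral over $\bC$ is $O_\theta(R)$. For each $w$, the function $P(t+w,e^t)$ has $O(D^2)$ zeros in $B$. A change of variables therefore gives $\langle\sum_j\sigma(\varphi_j)|\varphi_j'|^2\rangle\ll_\theta RD^2$. By concavity of the logarithm,
\[
 \Big\langle\sum_j\log\big(\sigma(\varphi_j)|\varphi_j'|^2\big)\Big\rangle\le O_\theta(k\log D).
\]
By \eqref{growth}, we also have $\langle\sum_j\log(1+|\varphi_j|)\rangle\le\mu(P)+n(\rho+1)+O(k\log D)$. Together with \eqref{phi}, these estimates give
\[
 \theta\Big\langle\sum_{j,l}\log^+\frac1{|\varphi_j-w_l|}\Big\rangle
 \le(4k+3)\mu(P)+3n(\rho+1)+O_\theta(k\log D).
\]
Finally, $\max\{1,|x_j|\}\le(1+|t+w_l|)\max\{1,|\varphi_j-w_l|\}$, so that
\[
 \log|P(t+w_l,e^t)|\ge\mu\big(P(\,\cdot\,,e^t)\big)-\sum_j\log^+\frac1{|\varphi_j-w_l|}-O(k\log D).
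\]
The first term on the right has mean at least $\langle n\re t\rangle$, by \eqref{growth}. Summing over $l$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
Here the implied constants may depend on $\gamma$, $\beta$, $c$ and on the number $K$ chosen below. Put $T=\lceil cD^{\tau_0}\rceil$. Suppose that, for arbitrarily large $D$, some $P$ has $|\cD^iP(\gamma)|<\min\{1,|\eta|/2\}$ for all $i<T$. Write $P=\sum_{k\le n}A_k(x)y^k$ with $A_n\ne0$, and let $d=\deg A_n$.

We first show that $n$ is large. The polynomial
\[
 g(s)=(s-n)^d\prod_{k<n}(s-k)^{D-k+1}
\]
satisfies $g(\cD)P=Ny^n$, where $N$ is a non-zero integer multiple of $d!$. If $n=0$, this contradicts $|\cD^dP(\gamma)|<1$. If $n=1$, it gives $d!<2^{d-1}$, which is false. So $n\ge2$. Put $M=\sum_{k\le n}(D-k+1)$. Then $\deg g<M$ and $\cL(g)\le(n+1)^M\le n^{1.6M}$. If $T\ge M$, evaluating $\cD^{T-M}g(\cD)P$ at $\gamma$ gives $n^{T-M}|\eta|^n\le n^{1.6M}$. In all cases,
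\[
 T\le2.6M+O(D).
\]
As $M\le\binom{D+2}2$, this is impossible when $\beta\ge2$. Thus $\beta<2$, so that $D^\beta+D\log D=o(T)$ and $T/n\to\infty$. As $M\le(n+1)(D+1)$, we also get $n\to\infty$.

Next we bound $f(z)=P(\gamma[z])$ from above. For an entire function $\phi(s)$, define
\[
 \Lambda(\phi)=\sum_k\eta^k\big(A_k(\xi+d/ds)\phi\big)(k).
\]
Then $\Lambda(e^{sz})=f(z)$ and $\Lambda(s^i)=\cD^iP(\gamma)$. Let $E_u$ be the filled ellipse $|s|+|s-n|\le n\cosh u$. For $u_0=2/\sqrt n=o(1)$, the set $E_{u_0}$ contains every point at distance $\le1$ from $[0,n]$. Cauchy's inequalities then give $|\Lambda(\phi)|\le e^{o(T)}\sup_{E_{u_0}}|\phi|$.

Fix a small $\epsilon>0$, and then a large $K$. Let $z=T\zeta/n$ with $\zeta$ bounded and $\re\zeta\ge K$, and put $u=2\re(1/\zeta)\le2/K$. On $E_u$, we have
\[
 \re(sz)\le\frac T2\Big(\re\zeta+\sqrt{(\re\zeta)^2+|\zeta|^2\sinh^2u}\Big)
 \le T\Big(\re\zeta+\frac{\sinh^2u}{2u}\Big).
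\]
Let $p$ be the part of degree $<T$ of the Chebyshev expansion of $e^{sz}$ on $[0,n]$. Bernstein's estimate for the coefficients of this expansion gives
\[
 \sup_{E_{u_0}}|e^{sz}-p(s)|\le e^{-Tu+o(T)}\sup_{E_u}|e^{sz}|.
\]
Moreover $|\Lambda(p)|\le\cL(p)\le T\sup_{|s|\le1}|p(s)|$, while $|e^{sz}|\le e^{o(T)}$ for $|s|\le1$. Since $\sinh^2u\le(1+\epsilon)u^2$, we obtain, uniformly in $\zeta$,
\begin{equation}\label{upper}
 \log|f(z)|\le n\re z-(1-\epsilon)T\re(1/\zeta)+o(T).
\end{equation}

We apply Lemma \ref{lem:ahlfors} with $\rho=KT/n+\log|\eta|$ and the points $w_l=\xi-\log\eta+2\pi il$ for $|l|\le K^2T/(2\pi n)$. Then $P(t+w_l,e^t)=f(t-\log\eta+2\pi il)$. By \eqref{upper} and a Riemann sum, the left side of the lemma is at least
\[
 (1-\epsilon-o(1))\frac{T^2}{2\pi n}\int_{-K^2}^{K^2}\frac{K\,dv}{K^2+v^2}\ge(1-2\epsilon)\frac{T^2}{2n}.
\]
Its right side is at most $(4/\theta+o(1))D^{1+\beta}+o(T^2/n)$. Since $n\le D$, this gives $(1-3\epsilon)c^2\le8/\theta$. Letting $\epsilon\to0$ and $\theta\to2$, we contradict $c>2$.
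\end{proof}

\section{Multiplicity estimates}\label{sec:mult}

In this section, $P$ is of type $(D,Y)$ and $Q$ is as in Lemma \ref{lem:bezout}. Near a point $\alpha\in\cG$, we use the coordinates $(t,w)\mapsto(\alpha_1+t+w,\alpha_2e^t)$, in which $\cD=\partial_t$ and $\partial_x=\partial_w$. The gain over B\'ezout's theorem in the following statement is the term $m$ in the sum. It comes from the periodicity of the exponential function, through a Schwarz lemma like the one used for Laurent's interpolation determinants.

\begin{proposition}\label{prop:mult}
Let $m\ge1$ be an integer. For $\alpha\in\cG$, let $\lambda(\alpha)\ge0$ be the largest integer such that $\partial_x^l\cD^iP(\alpha)=0$ for all $l<\lambda(\alpha)$ and $i<m+D$. Then
\[
 \sum_{\alpha}\lambda(\alpha)\,\big(Dh(\alpha)+Y+m\big)\ll\frac{D^2Y}m.
\]
\end{proposition}

\begin{proof}
At $\alpha$, both $P$ and $Q$ lie in the ideal $(w^{\lambda(\alpha)},t^m)$, so $i_\alpha\ge m\lambda(\alpha)$. By Lemma \ref{lem:bezout}, it remains to prove $m^2\sum\lambda(\alpha)\ll D^2Y$. We may assume that $R:=m/(12D)\ge10$, since otherwise $m\ll Y$. As $i_\alpha$ is Galois invariant, we have
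\[
 \sum i_\alpha\big|\log|\alpha_2|\big|\le2\sum i_\alpha h(\alpha)\ll DY.
\]
This takes care of the points with $|\log|\alpha_2||>R$. From now on, the sums run over the other points, and we assume that $\sum\lambda(\alpha)>0$.

Let $k\ge1$ be the degree of $P$ in $x$. B\'ezout's theorem in $\bP^1\times\bP^1$ gives $m\sum\lambda(\alpha)\le2kD$. The resultant of $P$ and $Q$ in $x$, in degrees $(k,k)$, is a non-zero element of $\bZ[y]$. So it has modulus $\ge1$ at some $y_0$ with $|y_0|=1$. For $z\in\bC$, consider the Sylvester map
\[
 G(z)\colon(A,B)\longmapsto A(x)P(x+z,y_0e^z)+B(x)Q(x+z,y_0e^z),
\]
from pairs of polynomials of degree $<k$ to polynomials of degree $<2k$. For the Hermitian norms on coefficients, we have $|\det G(0)|\ge1$ and $\|G(z)\|\le e^{c_1Y+D|z|}$, with an absolute constant $c_1$.

For each $\alpha$ with $\lambda(\alpha)>0$, choose $\lfloor R/2\rfloor$ numbers $z_0$ with $y_0e^{z_0}=\alpha_2$ and $|z_0|\le2R$. The resulting numbers $\alpha_1-z_0$ are pairwise distinct. Indeed, if $\alpha_1-z_0=\alpha_1'-z_0'$, then $z_0-z_0'$ and its exponential are algebraic. The Hermite--Lindemann theorem gives $z_0=z_0'$, and so $\alpha=\alpha'$.

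Consider the linear forms that evaluate the $l$-th derivative at $\alpha_1-z_0$, for $l<\lambda(\alpha)$. Their number is $N=\lfloor R/2\rfloor\sum\lambda(\alpha)\le2k$, so their exterior product $\phi$ is non-zero. The composite of each such form with $G(z)$ vanishes to order at least $m$ at $z=z_0$. Thus the entire vector function $g(z)=\phi\circ\bigwedge^NG(z)$ has at least $Nm$ zeros in $|z|\le2R$. Schwarz' lemma on the disc of radius $6R$ gives
\[
 \|g(0)\|\le\|\phi\|\exp\big(N(c_1Y+6DR-m)\big).
\]
On the other hand, the product of the $N$ smallest singular values of $G(0)$ is at least $e^{-(2k-N)c_1Y}$. So $\|g(0)\|\ge\|\phi\|e^{-(2k-N)c_1Y}$. Hence $Nm/2\le2kc_1Y$, which is the required estimate.
\end{proof}

Let $X$ be the disjoint union of the normalizations of the components of the complex projective curve $P=0$. \emph{In sums and integrals over $X$, each component is counted with its multiplicity in $P$.} View $\cD^iP$ as a section $s_i$ of $\mathcal O(D)$. For $p\in X$, put $b_j(p)=\min_{i\le j}\ord_ps_i$. For $j\ge D$ and $\alpha\in\cG$, define
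\[
 I_j(\alpha)=\sum_{p\text{ over }\alpha}b_j(p)
 \quad\text{and}\quad
 d_j=\sum_{\alpha\in\cG}I_j(\alpha).
\]
The number $I_j(\alpha)$ is Galois invariant and is at most $i_\alpha$. In particular, $d_j\le D^2$.

\begin{proposition}\label{prop:dj}
For $j\ge D$, we have $d_j\ll D^2Y/j$.
\end{proposition}

\begin{proof}
As $Y\ge D$, we may assume $j\ge4D$. Fix $p$ over $\alpha\in\cG$, and put $a=\ord_pt\le\infty$ and $a'=\ord_pw<\infty$. Let $v_p$ be the monomial valuation that gives the weights $a$ and $a'$ to $t$ and $w$. We claim that every polynomial $G$ of degree $\le D$ satisfies
\begin{equation}\label{monomial}
 \min_{i\le D}\ord_p\cD^iG\le v_p(G).
\end{equation}
If $a=\infty$, then $\ord_pG=v_p(G)$. Otherwise, $G$ has degree $\le D$ in $w$, so its initial form has at most $D+1$ terms, with distinct exponents of $t$. By Vandermonde's determinant, $\ord_p(t\partial_t)^iG=v_p(G)$ for some $i\le D$. This proves the claim.

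Let $m_l(\alpha)$ be the least order in $t$ of the coefficients of $1,w,\dots,w^l$ in $P$. Let $\lambda$ be the least $l$ with $m_l(\alpha)\le j-D$. It exists because $P$ has multiplicity $\le D$ at $\alpha$. The monomial $w^\lambda$ occurs in $\cD^{m_\lambda(\alpha)}P$. Applying \eqref{monomial} to this derivative and to $P$, we get
\[
 b_j(p)\le\min\{\lambda a',\,v_p(P)\}.
\]

Let $\iota(l)$ be the least abscissa (exponent of $t$) at height $l$ in the Newton polygon of $P$ at $\alpha$. This function is convex and non-increasing, and
\[
 V:=\int_0^\lambda\iota(l)\,dl\le\sum_{l<\lambda}m_l(\alpha).
\]
The boundary of the polygon is made of one segment of width $a'$ and height $a$ for each branch $p$, repeated according to multiplicity. Branches with $a=\infty$ come last, and only shift the polygon by one unit each.

For finite $a$, the number $v_p(P)$ is twice the area of the triangle joining the origin to the segment of $p$. So the segments which lie at heights $\le\lambda$ contribute at most $2V$ to $I_j(\alpha)$. The other branches begin at some height $l_0\le\lambda$, and have $\sum a'=\iota(l_0)$. Since $\iota$ is affine and non-negative on $[l_0,\lambda]$, they contribute at most $\lambda\iota(l_0)\le2V$. Therefore
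\[
 d_j\le4\sum_{(\alpha,l)\,:\,m_l(\alpha)>j-D}m_l(\alpha).
\]
By Proposition \ref{prop:mult}, there are $O(D^2Y/m^2)$ pairs $(\alpha,l)$ with $m_l(\alpha)\ge m+D$. A dyadic summation completes the proof.
\end{proof}

\section{Curvature of the system of derivatives}\label{sec:arith}

We keep the notation of Section \ref{sec:mult}. Let $J\ge2D$ be an integer with $(J+1)\cL(P)\le e^Y$, and put
\[
 \Phi=\frac12\log\sum_{i=0}^JD^{-2i}|\cD^iP|^2,\qquad
 q=Y+\frac D2\log(1+|x|^2+|y|^2)-\Phi\ge0.
\]
On the affine part of $X$, we have
\begin{equation}\label{ddc}
 dd^c\Phi=\sum_pb_J(p)\delta_p+\omega,
\end{equation}
where $\omega\ge0$ is the pull-back of a Fubini--Study form.

\begin{proposition}\label{prop:curv}
We have $\displaystyle\int_Xq\,\omega\ll D^2Y+(\log D)\sum_{D<j\le J}d_j$.
\end{proposition}

We use arithmetic intersection theory as in \cite[\S\S2--3]{BGS}. On a normal integral surface $\cX$, projective and flat over $\bZ$, Hermitian line bundles have a symmetric bilinear intersection product. Suppose that $\cN$ is globally generated and that $\sigma$ is a non-zero global section of $\mathcal E$. Then
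\begin{equation}\label{arakelov}
 \cN\cdot\mathcal E\ge\sum_{p\in\cX(\bC)}\ord_p(\sigma)\,h_{\cN}(p)-\int_{\cX(\bC)}\log\|\sigma\|\,c_1(\cN),
\end{equation}
where $h_\cN$ is the normalized height of algebraic points. The difference between the two sides is the contribution of the vertical part of $\operatorname{div}\sigma$. The argument below is similar in spirit to the Chow weight estimates of Mumford and of Evertse and Ferretti.

\begin{proof}
Let $F$ be a non-constant irreducible factor of $P$ in $\bZ[x,y]$, of multiplicity $e$. On the curve $F=0$, the first non-zero section is $s_e$. Take the closure of that curve in $\bP^2_\bZ$, blow up the ideals defined by $s_e,\dots,s_j$ for $e\le j\le J$, and normalize. Call the result $\cX$.

Let $\cH$ be the pull-back of $\mathcal O(D)$ to $\cX$, with its Fubini--Study metric multiplied by $e^{-Y}$. Let $\cM_j\subset\cH$ be the invertible subsheaf generated by $s_e,\dots,s_j$, with the metric
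\[
 \|s\|=|s|\Big(\sum_{i\le j}D^{-2i}|s_i|^2\Big)^{-1/2}.
\]
All these bundles are globally generated and have non-negative curvature. The inclusions $\cM_e\subset\dots\subset\cM_J\subset\cH$ have norm $\le1$, and the last one has norm $e^{-q}$. The bundle $\cM_e$ is trivial with a constant metric, so $\cM_e^2=0$.

For each algebraic point $p$, we have $h_\cH(p)\ge0$ and $h_{\cM_j}(p)\ge-j\log D$, because Weil heights are non-negative. Let $k=k(p)$ be the least index with $b_k(p)=b_J(p)$. The inclusion $\cM_k\subset\cM_J$ is non-zero at $p$, so $h_{\cM_J}(p)\ge h_{\cM_k}(p)\ge-k\log D$. Writing tensor products additively, and applying \eqref{arakelov} to the inclusions, we find
\begin{align*}
 \cM_{j+1}^2-\cM_j^2&=(\cM_{j+1}+\cM_j)\cdot(\cM_{j+1}-\cM_j)\\
 &\ge-2(j+1)(\log D)\sum_p\big(b_j(p)-b_{j+1}(p)\big),\\
 \cM_J\cdot(\cH-\cM_J)&\ge\int q\,\omega-(\log D)\sum_pk(p)b_J(p),\\
 \cH\cdot(\cH-\cM_J)&\ge0.
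\end{align*}
Here, and in the next formula, $p$ runs through $\cX(\bC)$. Adding these inequalities and summing by parts, we obtain
\[
 \int_{\cX(\bC)}q\,\omega\le\cH^2+2(\log D)\sum_p\Big((D+1)b_e(p)+\sum_{D<j<k(p)}b_j(p)\Big).
\]

We have $k(p)\le D$ if $p$ does not lie over $\cG$. When $x(p)=\infty$, this follows from Lemma \ref{lem:wronski}(i). Otherwise $y(p)$ is $0$ or $\infty$. Write $P=\sum_{l\le n}A_l(x)y^l$, where $A_0A_n\ne0$, and take $l=0$ or $l=n$ accordingly. The function $y^{-l}\cD^jP$ is regular at $p$, with value $((\partial+l)^jA_l)(x(p))$. This is non-zero for some $j\le D$, as required.

Finally, $\sum_pb_e(p)=D\deg F$ and $\cH^2=D^2h(F)+2YD\deg F$, where $h(F)$ is the Fubini--Study height of the curve. The formula for the height of a hypersurface \cite[\S3.3]{BGS} gives $\sum_Fe\,h(F)\le\log\cL(P)+O(D)$. We multiply our estimate by $e$ and sum over $F$. The proposition follows, since $D^3\log D\le D^2Y$.
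\end{proof}

\section{Construction of algebraic points}\label{sec:constr}

We now assume the hypotheses of Theorem \ref{thm:main}, with $C$ large. The integer $D$ is taken large in terms of $\gamma,\beta,\tau$ and $C$. With this convention, the implied constants remain absolute. Put
\begin{gather*}
 S=\lfloor D^\tau\rfloor,\qquad J=2S,\qquad Y=2D^\beta+D\log D,\\
 A=Y+S\log D,\qquad U=U_D,\qquad K=SU/C.
\end{gather*}
We add a subscript $D$ to these quantities when needed. Since $\tau<\tau_0$, we have $A=o(U)$.

Write $P_D=y^bP$ with $y\nmid P$. Then $P$ is of type $(D,Y)$ and $(J+1)\cL(P)\le e^Y$. As $\cD^iP=y^{-b}(\cD-b)^iP_D$, we have $|\cD^iP(\gamma)|\le e^{-U+O(A)}$ for $i<3S$. Define
\[
 \Sigma_D=\{\alpha\in\cG\,;\ \cD^iP(\alpha)=0\text{ for }0\le i\le J\}.
\]
This is a finite Galois stable set of algebraic points. For a Galois orbit $Z$, put
\[
 w_D(Z)=\sum_{\alpha\in Z}\big(Dh(\alpha)+A\big).
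\]
It is an increasing function of $D$.

\begin{lemma}\label{lem:size}
We have
\[
 \int_Xq\,\omega\ll K,\qquad
 \sum_{\alpha\in\Sigma_D}I_J(\alpha)\big(Dh(\alpha)+A\big)\ll K,
\]
and every Galois orbit $Z\subseteq\Sigma_D$ satisfies $w_D(Z)\ll U/C$.
\end{lemma}

\begin{proof}
Put $K'=D^2Y+(\log D)\sum_{D<j\le J}d_j$. If $\beta>\tau$, then $A\ll Y\ll D^\beta$, and $d_j\le D^2$ gives $K'\ll D^{2+\beta}\ll K$. Otherwise, Proposition \ref{prop:dj} gives $K'\ll D^2Y(\log D)^2\ll K$.

The first estimate is now Proposition \ref{prop:curv}. The second follows from Lemma \ref{lem:bezout} and from $Sd_J\le\sum_{D<j\le J}d_j$. For the third, apply Proposition \ref{prop:mult} with $m=S$. Then use $A\ll Y$ if $\beta>\tau$, and $A\le(Y+S)\log D$ otherwise.
\end{proof}

We use the global coordinates $u=x-\xi$ and $v=ye^{-u}-\eta$ on $\bC^2$. In them, $\cD=\partial_u$, and the integral curve through $\gamma$ is $v=0$. Let $f_c(u)$ be the restriction of $P$ to $v=c$, and let $f=f_0$. For $|u|\le1$, $|c|\le1$ and $i\le3S$, we have
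\begin{equation}\label{lip}
 |f_c^{(i)}(u)|\le e^{O(A)}\quad\text{and}\quad|f_c^{(i)}(u)-f^{(i)}(u)|\le|c|\,e^{O(A)}.
\end{equation}
For $s\ge0$, define
\[
 \Theta_D(s)=-\log\max_{i\le J}\ \sup_{|u|\le e^{-s}}|f^{(i)}(u)|.
\]
This function is continuous and non-decreasing. It is concave by the three circles theorem, and $\Theta_D(0)\ge-O(A)$. Hence
\begin{equation}\label{concave}
 \Theta_D(s')\ge(s'/s)\,\Theta_D(s)-O(A)\qquad(0<s'\le s).
\end{equation}
Taylor's formula to order $S$ gives
\begin{equation}\label{taylor}
 \Theta_D(s)\ge\min\{U,Ss\}-O(A).
\end{equation}
For fixed $\theta\in(0,1)$, let $s(\theta)$ be the least $s$ with $\Theta_D(s)=\theta U$. We put $s_D=s(1/100)$.

\begin{lemma}\label{lem:radius}
There is an $\epsilon>0$ such that $D^\epsilon\le s(\theta)\le(\theta+o(1))U/S$. Moreover, for $s=s(\theta)+O(1)$, we have
\[
 \sup_{|u|\le e^{-s}}\log|f(u)|\ge-(3\theta+o(1))U.
\]
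\end{lemma}

\begin{proof}
The upper bound for $s(\theta)$ follows from \eqref{taylor}. Theorem \ref{thm:none} with $c=3$ and Cauchy's inequalities give $\Theta_D(s)\ll D^{\tau_0}(s+\log D)$. This yields the lower bound, because $2+\beta-\tau>\tau_0$.

For $s=s(\theta)+O(1)$, it follows from \eqref{concave} that $\Theta_D(s+1)\le(\theta+o(1))U$. By Cauchy's inequalities, the supremum in the lemma is at least $-\Theta_D(s+1)-J(s+1)-\log J!$. We conclude by the upper bound for $s(\theta)$.
\end{proof}

For $\alpha\in\cG$, we measure closeness to the curve $v=0$ by
\[
 \ell(\alpha)=\min\big\{U,\ \log^+(1/|v(\alpha)|)\big\}.
\]

\begin{proposition}\label{prop:orbit}
There are a radius $r\le D^6e^{-s_D}$ and a Galois orbit $Z\subseteq\Sigma_D$ such that
\[
 \sum_{\alpha\in Z,\ |u(\alpha)|<r}\ell(\alpha)\gg C\,w_D(Z).
\]
\end{proposition}

\begin{proof}
Put $\delta=e^{-s_D}$, and let $\cW$ be the set attached to $P$ by Lemma \ref{lem:wronski}. Since $|\cW|\le2D^3$, there is an $r\in[\delta,D^6\delta]$ for which the circle $|x-\xi|=r$ is at distance $\ge16D^2\delta$ from $\cW$. The function
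\[
 \Phi^*(\alpha)=\sup_{|z|\le\delta}\log|P(\alpha[z])|
\]
is continuous and plurisubharmonic on $\bC^2$. On the affine part of $X$, define
\[
 \Psi=\max\{0,\ \Phi^*-\Phi-U/100\}\quad\text{where }|u|<r,
\]
and extend it by $0$ to the rest of $X$. We estimate the mean of $\Psi$ over $|v|=e^{-U}$ in two ways.

\smallskip
\emph{The support of $\Psi$.} On $|u|=r$, Lemma \ref{lem:wronski}(ii) gives $\Phi^*-\Phi=O(D)$. So $\Psi$ vanishes near that locus.

Let $n$ be the degree of $P$ in $y$, and let $d$ be the degree in $x$ of the coefficient of $y^n$. Then $(\cD-n)^dP$ is a non-zero integer multiple of $y^n$ plus terms of lower degree in $y$, and its length is $e^{O(A)}$. So there is an absolute constant $c_2$ such that $\Phi\ge n\log|y|-O(A)$ whenever $|u|\le r$ and $|v|\ge e^{c_2A}/2$. In that region we also have $\Phi^*\le n\log|y|+O(A)$, so $\Psi=0$ there.

Lastly, $\Phi^*-\Phi\le q+O(A)$ for $|u|\le r$. Thus $\Psi$ has compact support in the open subset $\Omega$ of $X$ defined by
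\[
 |u|<r,\qquad|v|<e^{c_2A},\qquad q>U/200.
\]
On $\Omega$, the function $\Psi+\Phi=\max\{\Phi,\Phi^*-U/100\}$ is subharmonic. Hence $dd^c\Psi\ge-dd^c\Phi$ on $\Omega$.

\smallskip
\emph{Upper bound.} Put $\chi=c_2A-\log\max\{|v|,e^{-U}\}$. This function is continuous, with $0\le\chi\le2U$ on $\Omega$. The function $v$ is non-constant on each component of $X$, and $-dd^c\chi$ is the pull-back by $v$ of the uniform probability measure on $|v|=e^{-U}$. By Green's formula and \eqref{ddc},
\begin{align*}
 -\int\Psi\,dd^c\chi&=-\int\chi\,dd^c\Psi\le\int_\Omega\chi\,dd^c\Phi\\
 &\le\sum_{|u(\alpha)|<r}I_J(\alpha)\big(\ell(\alpha)+c_2A\big)+400\int_Xq\,\omega.
\end{align*}
We used here that $b_J(p)=0$ at affine points with $y=0$. By Lemma \ref{lem:size}, the last expression is $\sum_{|u(\alpha)|<r}I_J(\alpha)\ell(\alpha)+O(K)$.

\smallskip
\emph{Lower bound.} Put $\rho=e^{-s(1/20)}$. By \eqref{concave}, we have $s(1/20)\ge4s_D$, so $\rho\le\delta/2$. Let $|c|=e^{-U}$. By \eqref{lip}, the derivatives of order $\le J$ of $f_c$ and of $f$ differ by at most $e^{-U+O(A)}$.

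We have $\log|f_c|\le0$ on $|u|\le\rho$. By Lemma \ref{lem:radius}, the maximum of $\log|f_c|$ on $|u|\le\rho/2$ is at least $-(3/20+o(1))U$. Poisson's inequality then shows that its mean on $|u|=\rho$ is at least $-(9/20+o(1))U$. On the smaller circle $|u|=e^{-U/S}$, we have $\log|f_c|\le-(1-o(1))U$ by \eqref{taylor}. So, by Jensen's formula, $f_c$ has at least $S/2$ zeros in $|u|<\rho$, counting multiplicities.

Each of these zeros gives a point of $X$ with $v=c$. At such a point, $\Phi\le-(1/20-o(1))U$ by the choice of $\rho$. Lemma \ref{lem:radius} also gives
\[
 \Phi^*\ge\sup_{|u|\le\delta/2}\log|f_c(u)|\ge-(3/100+o(1))U.
\]
Hence $\Psi\ge U/200$ at all these points, and $-\int\Psi\,dd^c\chi\ge SU/400=CK/400$.

\smallskip
Since $C$ is large, the two bounds give $\sum_{|u(\alpha)|<r}I_J(\alpha)\ell(\alpha)\gg CK$. The function $I_J$ is supported on $\Sigma_D$ and is constant on Galois orbits. Comparing with the second estimate of Lemma \ref{lem:size} gives the required orbit.
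\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $D_0$ such that the results of Section \ref{sec:constr} hold for all $D\ge D_0$.

\subsection*{Step 1}
By Lemma \ref{lem:radius}, we have $s_D\ge D^\epsilon$. So there are arbitrarily large integers $D$ such that $s_E\le s_D$ for all $E$ with $D_0\le E\le D$. Fix such a $D$, and take $r$ and $Z$ as in Proposition \ref{prop:orbit}. Put
\[
 \sigma=\sum_{\alpha\in Z,\ |u(\alpha)|<r}\ell(\alpha),
\]
where $\ell$ is the function attached to $D$. We have $\log(1/r)\ge s_D-6\log D\ge(3/4)s_D$. By \eqref{concave} and the choice of $D$, it follows that
\begin{equation}\label{record}
 \Theta_E\big(\log(1/r)\big)\ge U_E/200\qquad(D_0\le E\le D).
\end{equation}

\subsection*{Step 2}
We show by descending induction that $Z\subseteq\Sigma_E$ for $D_0\le E\le D$. This holds for $E=D$. Let $E<D$, and suppose that $Z\subseteq\Sigma_{E+1}$. By Lemma \ref{lem:size} and Proposition \ref{prop:orbit}, we have
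\begin{equation}\label{small}
 w_E(Z)\le w_{E+1}(Z)\ll U_E/C
 \quad\text{and}\quad
 w_E(Z)\le w_D(Z)\ll\sigma/C.
\end{equation}

Suppose that $Z\not\subseteq\Sigma_E$. Then one of the polynomials $G$ defining $\Sigma_E$ vanishes nowhere on $Z$. Apply \eqref{liouville} to $G$, in degree $E$. Each term on the left is at most $O(A_E)$. If $|u(\alpha)|<r$, then \eqref{lip} and \eqref{record} improve this bound to
\[
 O(A_E)-\min\{\ell(\alpha),\,U_E/200\}.
\]
Summing over $Z$, we get $\min\{\sigma,U_E/200\}\ll w_E(Z)$. All the implied constants are absolute, so this contradicts \eqref{small} once $C$ exceeds an absolute constant. Thus $Z\subseteq\Sigma_E$.

\subsection*{Step 3}
We now know that $Z\subseteq\Sigma_{D_0}$. Since $\sigma\gg|Z|A_D$, some $\alpha\in Z$ satisfies $|u(\alpha)|<r$ and $\ell(\alpha)\gg A_D$. As $D$ tends to infinity through the integers chosen in Step 1, we have $r\to0$ and $A_D\to\infty$. So these points $\alpha$ tend to $\gamma$. They lie in the fixed finite set $\Sigma_{D_0}$. Hence $\gamma\in\Sigma_{D_0}$, and $\gamma$ is algebraic.

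Finally, for $i<3\lfloor D^\tau\rfloor$, the polynomial $\cD^iP_D$ has degree $\le D$ and length $e^{O(A_D)}$, with $A_D=o(U_D)$. By \eqref{hyp} and \eqref{liouville}, applied to the orbit of $\gamma$, it vanishes at $\gamma$ for all large $D$. \qed

\begin{thebibliography}{9}

\bibitem{BV} E.~Bombieri and J.~D.~Vaaler, \textit{Polynomials with low height and prescribed vanishing}, in: Analytic number theory and Diophantine problems, Progr.\ Math.\ \textbf{70}, Birkh\"auser, 1987, 53--73.

\bibitem{BGS} J.-B.~Bost, H.~Gillet and C.~Soul\'e, \textit{Heights of projective varieties and positive Green forms}, J.\ Amer.\ Math.\ Soc.\ \textbf{7} (1994), 903--1027.

\bibitem{Mah} K.~Mahler, \textit{An inequality for the discriminant of a polynomial}, Michigan Math.\ J.\ \textbf{11} (1964), 257--262.

\bibitem{NR} N.~A.~V.~Nguyen and D.~Roy, \textit{A small value estimate in dimension two involving translations by rational points}, Int.\ J.\ Number Theory \textbf{12} (2016); arXiv:1412.5163.

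\bibitem{Ph} P.~Philippon, \textit{Crit\`eres pour l'ind\'ependance alg\'ebrique}, Publ.\ Math.\ IH\'ES \textbf{64} (1986), 5--52.

\bibitem{Roy} D.~Roy, \textit{A small value estimate for $\Ga\times\Gm$}, Mathematika \textbf{59} (2013), 333--363; arXiv:1301.0663.

\bibitem{Ti} R.~Tijdeman, \textit{On the number of zeros of general exponential polynomials}, Indag.\ Math.\ \textbf{33} (1971), 1--7.

\end{thebibliography}
\end{document}
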